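\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\UT}{\mathrm{UT}}

\begin{document}
\title{\bfseries Twisted homological stability for handlebody groups\\ without tethers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lindell and Souli\'e that handlebody mapping class groups, with any positive number of marked discs and any number of marked points, are homologically stable for coefficient systems of finite degree. The proof is an induction on the genus. It uses the complex of nonseparating meridians and the Birman exact sequence, and needs neither a complex of tethered discs nor a general stability theorem. It gives a slightly larger stable range, with no splitting hypothesis, and it also yields stability in the number of marked discs.
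\end{abstract}

\section{Introduction}

Let $V_g$ be the oriented $3$-dimensional handlebody of genus $g$, and mark $r\ge1$ discs and $s\ge0$ points, pairwise disjoint, in its boundary. The \emph{handlebody group} $\cH^s_{g,r}$ consists of the isotopy classes of diffeomorphisms of $V_g$ which are the identity on these markings. Adding a solid torus at the first marked disc gives a homomorphism
\[
\sigma\colon\cH^s_{g,r}\to\cH^s_{g+1,r}.
\]
For $r\ge2$, adding a $1$-handle which runs from the first marked disc to the second gives another homomorphism $\rho$ between the same groups. Hatcher and Wahl \cite{HW} proved homological stability for handlebody groups with constant coefficients. An extension to twisted coefficients was outlined by Randal-Williams and Wahl \cite[\S5.7]{RWW}, and proved for all $r$ and $s$ by Lindell and Souli\'e \cite{LS}. This paper gives a simpler proof of their theorem.

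\paragraph*{Stability with respect to handles.}
A coefficient system provides a module $F_g$ over each group $\cH^s_{g,r}$, together with equivariant maps $F_g\to F_{g+1}$. Its degree is defined as in \cite{LS}, and is recalled in \S\ref{ss:coeff}.

\begin{athm}\label{thm:A}
Let $r\ge1$ and $s\ge0$, and let $F$ be a coefficient system of degree at most $d$ for the maps $\sigma$. Then
\[
H_i(\cH^s_{g,r};F_g)\longrightarrow H_i(\cH^s_{g+1,r};F_{g+1})
\]
is surjective for $g\ge2i+d$ and is an isomorphism for $g\ge2i+d+2$. For $r\ge2$, the same holds with $\rho$ in place of $\sigma$.
\end{athm}

\begin{rmk}
In \cite[Th.~A and \S3.1]{LS} the isomorphism is obtained for $g\ge2i+2d+3$, and for $g\ge2i+d+3$ if $F$ is split. Theorem~\ref{thm:A} contains both statements. For $\rho$, it also removes the assumption in \cite[\S3.2]{LS} that $F$ be a double coefficient system. Similar gains for non-split systems over other groups appear in \cite{Put}; see also \cite{MPP}.
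\end{rmk}

\paragraph*{Stability with respect to marked discs.}
Gluing on a ball with three marked discs, along one or along two of them, gives homomorphisms $\mu\colon\cH^s_{g,r}\to\cH^s_{g,r+1}$ and $\nu\colon\cH^s_{g,r+1}\to\cH^s_{g+1,r}$, with $\nu\mu=\sigma$ and $\mu\nu=\rho$.

\begin{athm}\label{thm:B}
Let $r\ge1$ and $s\ge0$. Suppose given, for all $g\ge0$, modules $F_{g,r}$ over $\cH^s_{g,r}$ and $F_{g,r+1}$ over $\cH^s_{g,r+1}$, and maps
\[
F_{g,r}\xrightarrow{\ f\ }F_{g,r+1}\xrightarrow{\ f'\ }F_{g+1,r}
\]
which are equivariant along $\mu$ and $\nu$. Assume that $(F_{\bullet,r},f'f)$ and $(F_{\bullet,r+1},ff')$ are coefficient systems of degree at most $d$, for $\sigma$ and $\rho$ respectively. Then $(\mu,f)$ and $(\nu,f')$ induce isomorphisms on $H_i$ for $g\ge2i+d+2$.
\end{athm}

These hypotheses are among the properties of a coefficient bisystem used in the proof of \cite[Th.~B]{LS}. The application to tangential structures is deduced from these two kinds of stability in \cite[\S4]{LS}, and we do not repeat it.

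\paragraph*{Method.}
Up to small corrections, the stabiliser of a nonseparating meridian in $\cH^s_{g,r}$ is $\cH^s_{g-1,r+2}$. The earlier proofs dispose of the two extra discs by tethering the meridian to a marked disc. They then need the connectivity theorems for tethered discs \cite[Th.~8.5, 8.6]{HW}, the axioms of \cite{RWW} for handlebodies, and the general stability theorem of \cite{RWW,Kra}. For $\rho$ they also pass through handlebodies of infinite genus.

We move the extra discs into the coefficients instead. By the Birman exact sequence, the error made in forgetting a disc is the homology of the smaller group with coefficients in a new system. This system has degree larger by one, but it starts one homological degree higher. In the inequality $g\ge2i+d$ the second effect outweighs the first, so the error vanishes by induction on $g$. To use this, we let coefficient systems be chain complexes, and measure them by a \emph{weight} which combines the two kinds of degree.

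\paragraph*{Earlier work.}
Several ingredients are known. The connectivity of the complex of nonseparating meridians comes from \cite{McC} and \cite[\S8]{HW}. We include a proof, by the usual surgery and link arguments (compare \cite{HV}). Relative homology and the passage to the difference of a coefficient system are used as in \cite{Dwy,Iva,RWW}, and derived coefficient systems occur in \cite{RW24}. The Birman sequence was combined with twisted stability by Ivanov \cite{Iva} to treat closed surfaces. The system in Proposition~\ref{prop:push} is a chain-level form of the Long--Moody construction, which Souli\'e \cite{Sou} showed to raise the degree by one. The last step of our induction adapts a vanishing argument for relative homology from \cite{RW16,Wah}. What appears to be new is the use of the Birman sequence inside the induction, in place of tethers.

\paragraph*{Conventions and notation.}
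We write $[n]=\{1,\dots,n\}$. Coefficient complexes are non-negatively graded, and a module is a complex concentrated in degree $0$. The unit tangent bundle of a surface $S$ is denoted by $\UT S$.

\section{Background}

We first list the classical facts that we quote, and fix a model for the stabilisation maps. We then define the weight of a coefficient system, and the relative homology groups whose vanishing is to be proved.

\subsection{Recollections on handlebody groups}

For a marked handlebody $V$, let $\cH(V)$ be its handlebody group. Let $S(V)$ be the complement in $\partial V$ of the marked points and of the interiors of the marked discs. The group $\Mod(S(V))$ fixes the boundary pointwise and fixes each puncture. A \emph{meridian} is a simple closed curve in $S(V)$ which is null-homotopic in $V$. We use the following standard facts; see \cite{FM,Hen}.

\begin{enumerate}[label=(H\arabic*)]
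\item\label{H1} Restriction identifies $\cH(V)$ with the subgroup of $\Mod(S(V))$ of classes which extend over $V$. Marked handlebodies with the same $g,r,s$ are diffeomorphic, with the markings matched in any prescribed order.

\item\label{H2} Disjoint meridians bound disjoint discs. Cutting along these discs gives a union of $\pi_1$-injective handlebodies, in which we mark both copies of each disc. Finitely many isotopy classes of essential curves have representatives which are pairwise in minimal position. The classes which are disjoint from a curve system, and not in it, correspond to the essential non-peripheral classes of the cut surface.

\item\label{H3} Let $\tau$ be a set of $k$ disjoint meridians whose union does not separate $S(V)$, and let $V^\tau$ be the result of cutting along $\tau$. The image of the gluing homomorphism $\cH(V^\tau)\to\cH(V)$ consists of the classes which preserve each curve of $\tau$ and each of its sides. The kernel is a central subgroup $\bZ^k$, with basis the differences of the Dehn twists about the two copies of each curve \cite[Th.~3.18 and Prop.~3.20]{FM}.

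\item\label{H4} Let $E$ be one of at least two marked discs of $V$, and let $\hat V$ be obtained by unmarking it. Pushing $E$ around the surface gives the Birman exact sequence
\[
1\to\pi_1(\UT S(\hat V))\to\cH(V)\to\cH(\hat V)\to1,
\]
where the base point lies over $E$. It is natural for embeddings and diffeomorphisms which are the identity on $E$.
\end{enumerate}

For surface groups, \ref{H4} is in \cite[\S4.2.5]{FM}. There are no exceptional cases, since the diffeomorphism group of a surface relative to its non-empty boundary has contractible components \cite{ES}. The sequence restricts to handlebody groups because extending over $V$ does not depend on the markings.

\subsection{Stabilisation maps and braidings}\label{ss:model}

Put $Q_n=[0,n+\frac12]\times[-1,1]$, and call small discs around the points $(1,0),\dots,(n,0)$ its \emph{feet}. Let $A$ be a marked ball, called the \emph{base}. To \emph{attach a slab} at a marked disc of $A$ is to glue the left face of $Q_n\times[0,1]$ to a chosen half of that disc. This is done so that the rectangle $Q_n\times\{1\}$ extends $S(A)$ along its left edge, the \emph{gluing arc}. The remaining faces of the slab are added to the marked disc. We build a marked handlebody $V_n(A)$ of genus $n$ in one of two ways.
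\begin{itemize}
\item For $\sigma$, attach a slab at the first marked disc, and attach a solid torus along each foot.
\item For $\rho$, attach slabs at the first two marked discs, and join their $j$-th feet by a $1$-handle for each $j$.
\end{itemize}
These are the objects $A\natural V_{1,1}^{\natural n}$ and $A\#V_{0,2}^{\#n}$ of \cite{LS}. We fix one of the two constructions; every argument below applies to both. Write $S_n=S(V_n(A))$ and $G_n=\cH(V_n(A))$. The inclusion $S_n\subset S_{n+1}$ induces the stabilisation map, which we now denote by $c\colon G_n\to G_{n+1}$.

For $1\le j<n$, let $b_j\in G_n$ exchange the handles $j$ and $j+1$ by a half twist in each rectangle, with foot $j+1$ passing below foot $j$. These elements satisfy the braid relations, and $b_j$ centralises the image of $G_m$ for $m<j$. After reflecting the rectangles if necessary, $b_j$ is the inverse of the braiding of \cite{LS}.

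Let $N_j\subset S_n$ be the surface of the $j$-th handle, together with a vertical band from each of its feet to the bottom edge of the rectangle. Let $a_j\subset N_j$ be the standard meridian of that handle. The $N_j$ are pairwise disjoint. For $T\subset[n]$, let $S_T\subset S_n$ be obtained by removing the $N_j$ with $j\notin T$. We need two observations.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The surface $S_\varnothing$ is connected. Up to homotopy, and compatibly with inclusions, $S_T$ is obtained from it by attaching two $1$-cells for each $j\in T$.
\item\label{S2} The braid $b_j\cdots b_n$ carries the last handle of $S_{n+1}$ to the $j$-th place, passing below the others, so its bands can be kept vertical. Hence the inclusion $S_n\subset S_{n+1}$ followed by $b_j\cdots b_n$ is isotopic, relative to $S(A)$, to the order-preserving identification $S_n\cong S_{[n+1]\setminus\{j\}}$. Composites of these embeddings give the order-preserving identifications $S_{|T|}\cong S_T$.
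\end{enumerate}

\subsection{Finite degree coefficient systems}\label{ss:coeff}

\begin{defn}
A \emph{system} $F$ over $A$ consists of chain complexes $F_n$ of $\bZ G_n$-modules, for $n\ge0$, and equivariant chain maps $c\colon F_n\to F_{n+1}$. We require that $b_j$ acts as the identity on the image of $F_m$ in $F_n$ whenever $m<j<n$.
\end{defn}

A \emph{coefficient system} in the sense of \cite[\S2.3]{LS} is a system of modules in which the whole handlebody group of the last $n-m$ handles acts trivially on that image. Its translation $\Sigma F$ is the coefficient system with $(\Sigma F)_n=F_{n+1}$ and with structure maps $b_{n+1}c$. The maps $c$ form a morphism $F\to\Sigma F$, whose cokernel is denoted by $\delta F$. Only the zero system has degree $-1$. For $d\ge0$, one says that $F$ has \emph{degree at most $d$} if $F\to\Sigma F$ is injective and $\delta F$ has degree at most $d-1$.

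For any system $F$ and $1\le j\le n+1$, put
\[
\partial_j=b_j\cdots b_n\,c\colon F_n\to F_{n+1},
\]
so that $\partial_{n+1}=c$. This map is equivariant along the homomorphism $\partial_j\colon G_n\to G_{n+1}$ given by $c$ followed by conjugation by $b_j\cdots b_n$. The braid relations and the equality $b_{n+1}c^2=c^2$ on $F_n$ give $\partial_j\partial_i=\partial_i\partial_{j-1}$ for $i<j$.

We therefore obtain a commutative cube $T\mapsto F_T:=F_{|T|}$, indexed by the subsets of $[n]$. The edge which inserts the $j$-th element of the larger set is $\partial_j$. For $J\subset[n]$, let $F(n,J)$ be the iterated mapping cone of the face
\[
\{F_T\mid [n]\setminus J\subset T\subset[n]\},
\]
with $F_{[n]}$ unshifted. For example, $F(n,\varnothing)=F_n$.

\begin{defn}
Let $d\in\bZ$. A system $F$ has \emph{weight at most $d$} if, for all $n$ and all $J\subset[n]$,
\[
H_q(F(n,J))=0\qquad\text{whenever }2q<|J|-d.
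\]
\end{defn}

\begin{lem}\label{lem:degree}
A coefficient system of degree at most $d$ has weight at most $d$.
\end{lem}

\begin{proof}
We show by induction on $n$ that $F(n,J)$ is acyclic if $|J|>d$. This is clear if $d=-1$, which includes the case $n=0$. Otherwise put $J'=J\setminus\{n\}$ and consider the exact sequence
\[
0\to F(n-1,J')\to(\Sigma F)(n-1,J')\to(\delta F)(n-1,J')\to0.
\]
Its last term is acyclic by induction, since $|J'|>d-1$. The maps $\partial_j$ of $\Sigma F$ agree with those of $F$. So if $n\in J$, then $F(n,J)$ is the cone of the first map, and is acyclic. If $n\notin J$, then $F(n,J)$ is the middle term, and the first term is also acyclic by induction.
\end{proof}

\subsection{Relative homology}

For a group $G$ and a complex $M$ of $\bZ G$-modules, let $C(G;M)$ be the total bar complex. An element $g\in G$ acts on it by a chain map $g_*$, through conjugation on $G$ and multiplication on $M$. The standard prism operator $h_g$, which is natural in $(G,M,g)$, satisfies
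\begin{equation}\label{eq:prism}
\mathrm{d}h_g+h_g\mathrm{d}=g_*-1.
\end{equation}
For a map of pairs $\phi\colon(G',M')\to(G,M)$, let $R_*(\phi)$ be the homology of the mapping cone of $C(G';M')\to C(G;M)$.

\begin{lem}\label{lem:ext}
Let $\phi\colon(G',M')\to(G,M)$ be a map of pairs.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $G\to W$ be a homomorphism whose composite with $G'\to G$ is surjective, and let $\phi_0$ be the restriction of $\phi$ to the two kernels. If $R_q(\phi_0)=0$ for $q<i$, then $R_i(\phi_0)\to R_i(\phi)$ is surjective.
\item Let $Z\cong\bZ^k$ be a central subgroup of $G'$ which maps isomorphically to a central subgroup of $G$ and acts trivially on $M'$ and $M$. Let $\bar\phi$ be the induced map for the quotient groups. If $R_q(\phi)=0$ for $q<i$, then $R_i(\phi)\to R_i(\bar\phi)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The relative Hochschild--Serre spectral sequences converge to $R_{p+q}(\phi)$. In (a) we have $E^2_{p,q}=H_p(W;R_q(\phi_0))$, so $R_i(\phi)$ is the group of coinvariants of $R_i(\phi_0)$. In (b) we have $E^2_{p,q}=R_p(\bar\phi)\otimes\Lambda^qZ$, so $R_*(\phi)$ and $R_*(\bar\phi)$ agree up to and including the first degree in which either is non-zero.
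\end{proof}

For a system $F$, put $C_n=C(G_n;F_n)$ and $C_{-1}=0$. Define
\[
R_i(F,n)=H_i\bigl(\mathrm{Cone}(c\colon C_{n-1}\to C_n)\bigr).
\]
In particular $R_i(F,0)=H_i(G_0;F_0)$.

\section{Homological stability with twisted coefficients}

Our aim is the following statement.

\begin{thm}\label{thm:main}
Let $F$ be a system of weight at most $d$ over any base. Then $R_i(F,n)=0$ for $n>2i+d$.
\end{thm}

Theorem~\ref{thm:A} follows by taking for $A$ the ball with $r$ marked discs and $s$ marked points. Indeed, by Lemma~\ref{lem:degree}, the group $R_i(F,g+1)$ vanishes for $g\ge2i+d$, and $R_{i+1}(F,g+1)$ vanishes for $g\ge2i+d+2$. We establish the two inputs to Theorem~\ref{thm:main} in \S\ref{ss:meridians} and \S\ref{ss:push}, and prove it in \S\ref{ss:proof}.

\subsection{The complex of nonseparating meridians}\label{ss:meridians}

Let $V$ be a marked handlebody of genus $g$. The vertices of the simplicial complex $\cX(V)$ are the isotopy classes in $S(V)$ of nonseparating meridians. Its simplices are the sets of vertices which have disjoint representatives. The subcomplex $\cY(V)$ consists of the simplices whose union does not separate $S(V)$. It has dimension $g-1$.

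\begin{lem}\label{lem:contractible}
If $g\ge1$, then $\cX(V)$ is contractible.
\end{lem}

\begin{proof}
Consider a simplicial map to $\cX(V)$ from a finite complex $P$. By \ref{H2}, we may represent the image of each vertex $v$ of $P$ by a curve $\gamma_v$, so that adjacent vertices have disjoint curves. (Use parallel copies for repeated classes.) Fix a nonseparating meridian $\gamma$ transverse to all of them. We show that the map is null-homotopic, by induction on $\sum_v|\gamma\cap\gamma_v|$. If this number is zero, the image lies in the star of $\gamma$.

Otherwise, pass to the universal cover $\tilde V$. Each meridian lifts to closed curves. Each such lift separates $\partial\tilde V$, because it bounds a disc in the simply connected manifold $\tilde V$. Fix a lift $\tilde\gamma$ of $\gamma$. Among the subarcs of $\tilde\gamma$ whose two endpoints lie on a single lift of some $\gamma_v$, choose a minimal one $w$, and call that lift $\tilde\gamma_v$. The interior of $w$ misses $\tilde\gamma_v$, so $w$ meets it from the same side at both ends.

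Let $\eta$ be another lift of $\gamma_v$, or a lift of $\gamma_u$ with $u$ adjacent to $v$. Then $\eta$ is disjoint from $\tilde\gamma_v$, so the endpoints of $w$ lie on the same side of $\eta$. If $\eta$ met $w$, it would do so at least twice, contrary to minimality. Thus $w$ projects to an arc $\bar w\subset\gamma$ which meets $\gamma_v$ only at its ends, and which misses $\gamma_u$ for all $u$ adjacent to $v$.

A thin neighbourhood of $\gamma_v\cup\bar w$ is a pair of pants. Its boundary consists of a copy of $\gamma_v$ and two curves $\gamma'$ and $\gamma''$. These lift to closed curves, so they are meridians. Their sum is the non-zero class of $\gamma_v$ in $H_1(\partial V;\bZ/2)$, so one of them, say $\gamma'$, is nonseparating. The curve $\gamma'$ is disjoint from $\gamma_v$ and from the curves of all adjacent vertices, and it meets $\gamma$ fewer times than $\gamma_v$ does. Replacing $\gamma_v$ by $\gamma'$ gives a contiguous, hence homotopic, map to which the induction applies.
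\end{proof}

\begin{prop}\label{prop:conn}
We have $\tilde H_q(\cY(V))=0$ for $q<g-1$.
\end{prop}

\begin{proof}
We use induction on $g$, the case $g=0$ being vacuous. For a simplex $\tau$ of $\cX(V)$, let $\tau^\circ\subset\tau$ consist of the curves whose two sides lie in different components of $S(V)\setminus\tau$. Then $\tau\in\cY(V)$ exactly when $\tau^\circ$ is empty. Deleting a curve outside $\tau^\circ$ leaves $\tau^\circ$ unchanged, and deleting a curve of $\tau^\circ$ makes it smaller. We may therefore filter the chains of $(\cX(V),\cY(V))$ by $|\tau^\circ|$.

The graded pieces are direct sums of complexes indexed by the non-empty simplices $\omega$ with $\omega^\circ=\omega$. Suppose that $\omega$ has $k$ curves and cuts $V$ into handlebodies $U_1,\dots,U_e$, of genera $g_1,\dots,g_e$. By \ref{H2}, the summand for $\omega$ is the augmented chain complex of the join $\cY(U_1)*\dots*\cY(U_e)$, shifted up by $k$. We have
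\[
\textstyle\sum_jg_j=g-k+e-1.
\]
Here $e\ge2$. Also $\sum_jg_j<g$, because $\omega$ contains a nonseparating curve. By induction and the K\"unneth theorem, the summand has no homology below degree $k+\sum_jg_j-1\ge g$. Hence $H_q(\cX(V),\cY(V))=0$ for $q<g$, and Lemma~\ref{lem:contractible} finishes the proof.
\end{proof}

\subsection{Removing a marked disc}\label{ss:push}

Let $A^*$ be a base, let $E$ be one of its marked discs, and let $t\subset S(A^*)$ be an arc from $E$ to another marked disc. Assume that $E$ and $t$ miss the gluing arcs. \emph{Merging} the two discs and a neighbourhood of $t$ into one marked disc gives a base $A$. We write $G_n^*$ and $G_n$ for the groups over $A^*$ and $A$. Extension by the identity gives maps $G_n\to G_n^*$. So a system $F$ over $A^*$ restricts to a system $F|_A$ over $A$, which has the same cubes.

\begin{prop}\label{prop:push}
Let $F$ be a system of weight at most $d$ over $A^*$. There is a system $L$ of weight at most $d-1$ over $A$, together with exact sequences
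\[
R_i(F|_A,n)\longrightarrow R_i(F,n)\longrightarrow R_i(L,n).
\]
\end{prop}

\begin{proof}
Unmarking $E$ in $V_n(A^*)$ gives a surface which differs from $S_n=S(V_n(A))$ only by a piece of collar, and we identify the two. The sequence \ref{H4} is then split by $G_n\to G_n^*$. Thus
\[
G_n^*=K_n\rtimes G_n,\qquad K_n=\pi_1(\UT S_n),
\]
compatibly with stabilisation. Define
\[
L_n=C(K_n;F_n)/F_n,
\]
where $F_n$ is included as the part of bar degree zero. The group $G_n$ acts on $L_n$ through its actions on $K_n$ and $F_n$. For $j>m$, the element $b_j$ centralises the image of $K_m$ and fixes the image of $F_m$. Hence $L$ is a system over $A$.

The tensor product of the bar resolutions of $K_n$ and $G_n$ is a free resolution of $\bZ$ over $G_n^*$. This gives a natural equivalence $C(G_n^*;F_n)\simeq C(G_n;C(K_n;F_n))$, and so a cofibre sequence
\[
C(G_n;F_n)\longrightarrow C(G_n^*;F_n)\longrightarrow C(G_n;L_n)
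\]
compatible with stabilisation. The exact sequences follow.

It remains to bound the weight. Fix $J\subset[n]$. By \ref{S2} and the naturality in \ref{H4}, the cube of $L$ is $T\mapsto C(K_T;F_T)/F_T$, where $K_T=\pi_1(\UT S_T)$. Trivialise $\UT S_n$. By \ref{S1}, we then have
\[
K_T=\bZ\times\Phi_T,\qquad \Phi_T\text{ free on }B_T:=B_0\sqcup\coprod_{j\in T}B_j,
\]
where $B_0$ is a basis of $\pi_1(S_\varnothing)$ and each other $B_j$ has two elements. The maps of the cube are the evident inclusions.

We may replace the bar resolution of $K_T$, naturally in $T$, by the tensor product of the standard length-one resolutions of its two factors. Its free generators of positive degree are $z$, $x$ and $z\otimes x$, where $z$ comes from the factor $\bZ$ and $x$ ranges over $B_T$. The generator of degree zero accounts for the copy of $F_T$ by which we divide.

Filter $L(n,J)$ by the degree of these generators. The graded pieces are direct sums with one summand for each generator. A generator involving $B_j$ with $j\in J$ is present only on the face where $j\in T$, so it contributes $F(n,J\setminus\{j\})$. Every other generator contributes $F(n,J)$. Each contribution is shifted up by the degree of the generator, which is at least $1$. Therefore $H_q(L(n,J))=0$ if $2(q-1)<|J|-1-d$, that is, if $2q<|J|-(d-1)$.
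\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

We use induction on $n$, for all bases $A$, systems $F$, and integers $d$ and $i$ at once. Assume that $n>2i+d$. Taking $J=\varnothing$ in the definition of weight gives
\begin{equation}\label{eq:bottom}
H_q(F_m)=0\quad\text{for }q<-d/2\text{ and all }m.
\end{equation}
This settles the case $n=0$. If $n=1$, then $i\le-d/2$, so $H_{i-1}(C_0)=0$ and $H_i(C_m)=H_i(F_m)_{G_m}$. The map $H_i(F_0)\to H_i(F_1)$ is surjective because $H_i(F(1,\{1\}))=0$. Hence $R_i(F,1)=0$.

From now on let $n\ge2$. Steps 1--3 show that the map $R_i(F,n-1)\to R_i(F,n)$ induced by $\partial_1$ is surjective. Step 4 shows that it is zero.

\paragraph*{Step 1: cutting along a meridian.}
Put $\cY_m=\cY(V_m(A))$. The inclusion $S_{n-1}\subset S_n$ gives a map of pairs
\[
(G_{n-1},\tilde C_*(\cY_{n-1})\otimes F_{n-1})\longrightarrow(G_n,\tilde C_*(\cY_n)\otimes F_n),
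\]
where $\tilde C_*$ denotes augmented simplicial chains. By Proposition~\ref{prop:conn} and \eqref{eq:bottom}, its relative homology vanishes in degrees below $n-1-d/2$, and in particular in degree $i-1$. Filtering by simplicial degree $p\ge-1$ gives a spectral sequence with
\[
E^1_{-1,i}=R_i(F,n),\qquad E^\infty_{-1,i}=0.
\]
We claim that $E^1_{p,i-p}=0$ for all $p\ge1$, so that $E^1_{0,i}\to R_i(F,n)$ is surjective.

For $p\ge n$ there are no simplices. For $p=n-1$ only $\cY_n$ has simplices. In that case the claim follows from \eqref{eq:bottom}, since $2(i-p)+d<2-n\le0$.

Now let $0\le p\le n-2$ and $\tau=\{a_1,\dots,a_{p+1}\}$. By cutting and \ref{H1}, both $G_{n-1}$ and $G_n$ act transitively on ordered $p$-simplices with a chosen side of each curve. Shapiro's lemma identifies $E^1_{p,*}$ with the relative homology of the two stabilisers of $\tau$, with coefficients twisted by the sign of the permutation of $\tau$. Both stabilisers surject onto the group of signed permutations of $\tau$, and the two kernels are described by \ref{H3}.

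Let $A^\tau$ be the marked ball obtained by cutting $V_{p+1}(A)$ along $\tau$. Take the right edges of its rectangles as gluing arcs, so that $V_m(A^\tau)=V_{m+p+1}(A)^\tau$. Through the gluing homomorphisms, the complexes $F^\tau_m=F_{m+p+1}$ form a system over $A^\tau$. Its cubes are faces of those of $F$, so it has weight at most $d$. By induction,
\[
R_q(F^\tau,n-p-1)=0\quad\text{for }2q+d<n-p-1.
\]
This covers all $q\le i-p$ if $p\ge1$, and all $q<i$ if $p=0$. Apply Lemma~\ref{lem:ext}(b) to the gluing homomorphisms, and then Lemma~\ref{lem:ext}(a) to the signed permutations. For $p\ge1$ this proves the claim. For $p=0$ it shows that $R_i(F^\tau,n-1)$ surjects onto $E^1_{0,i}$. We conclude that
\begin{equation}\label{eq:one}
R_i(F^\tau,n-1)\longrightarrow R_i(F,n)\quad\text{is surjective, where }\tau=\{a_1\}.
\end{equation}

\paragraph*{Step 2: removing the two new discs.}
Keep $\tau=\{a_1\}$. Join the two new marked discs of $A^\tau$ to the bottom edge, or edges, by disjoint arcs inside $N_1$. Merging along both arcs amounts to removing $N_1$ from the surface. By \ref{S2}, the resulting base is $A$, and the resulting homomorphisms
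\[
G_m\to\cH(V_m(A^\tau))\to G_{m+1}
\]
are the maps $\partial_1$. So $F^\tau$ restricts to the system $F'$ over $A$ with $F'_m=F_{m+1}$, on which $G_m$ acts through $\partial_1$, and with structure maps $c$.

Apply Proposition~\ref{prop:push} to each of the two mergers. Both times, $L$ has weight at most $d-1$. Since $n-1>2i+d-1$, induction gives $R_i(L,n-1)=0$. Hence
\begin{equation}\label{eq:two}
R_i(F',n-1)\longrightarrow R_i(F^\tau,n-1)\quad\text{is surjective.}
\end{equation}

\paragraph*{Step 3: changing the coefficients.}
The maps $\partial_1\colon F_m\to F_{m+1}$ form a morphism of systems $F\to F'$. Let $F''$ be its mapping cone. Since $\partial_1(b_j)=b_{j+1}$, the map $\partial_j$ of $F'$ is the map $\partial_{j+1}$ of $F$. Therefore
\[
F''(m,J)\cong F\bigl(m+1,\{1\}\cup(J+1)\bigr),
\]
and $F''$ has weight at most $d-1$. By induction $R_i(F'',n-1)=0$, so $R_i(F,n-1)\to R_i(F',n-1)$ is surjective. Together with \eqref{eq:one} and \eqref{eq:two}, this shows that $\partial_1$ induces a surjection $R_i(F,n-1)\to R_i(F,n)$.

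\paragraph*{Step 4: the map induced by $\partial_1$ is zero.}
Represent a class of $R_i(F,n-1)$ by a pair $(x,y)\in C_{n-1}\oplus C_{n-2}$ with $\mathrm{d}x=cy$ and $\mathrm{d}y=0$. Put $b=b_{n-1}$ and $\beta=b_1\cdots b_{n-2}$. The image of this class is represented by $(\beta_*b_*cx,\beta_*cy)$.

Since $\beta\in G_{n-1}$, the natural homotopy $h_\beta$ shows that $\beta_*$ acts trivially on $R_i(F,n)$. Moreover $(cx,cy)$ is, up to sign, the boundary of $(0,x)$. The image is therefore represented by $(b_*cx-cx,0)$, and so, by \eqref{eq:prism}, by
\[
(h_bc^2y,\,0).
\]
It now suffices to show that the class of $h_bc^2y$ in $H_i(C_n)$ comes from $H_i(C_{n-1})$.

Because $b_*c^2=c^2$ on $C_{n-2}$, the map $h_bc^2$ anticommutes with the differential. So this class depends only on the homology class of $y$. By induction $R_{i-1}(F,n-2)=0$, as $n-2>2(i-1)+d$. If $n=2$, this says that $y$ is a boundary, and we are done. If $n\ge3$, it allows us to assume that $y=cy'$ for a cycle $y'\in C_{n-3}$.

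The braid $\alpha=b_{n-2}b_{n-1}$ satisfies $\alpha b_{n-2}\alpha^{-1}=b$, and $\alpha_*c^3=c^3$ on $C_{n-3}$. Naturality of $h$ gives
\[
h_bc^3y'=\alpha_*h_{b_{n-2}}c^3y'=\alpha_*c\,\bigl(h_{b_{n-2}}c^2y'\bigr).
\]
Here $h_{b_{n-2}}c^2y'$ is a cycle of $C_{n-1}$, and $\alpha_*$ is the identity on $H_i(C_n)$. The class therefore comes from $H_i(C_{n-1})$. Thus the surjection of Step 3 is zero, and $R_i(F,n)=0$. \qed

\subsection{Independence of the number of marked discs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We argue as in \cite[\S3.3]{LS}. Let $g\ge2i+d+2$ and consider the maps
\[
H_i(\cH^s_{g,r};F_{g,r})\xrightarrow{\mu_*}H_i(\cH^s_{g,r+1};F_{g,r+1})\xrightarrow{\nu_*}H_i(\cH^s_{g+1,r};F_{g+1,r})\xrightarrow{\mu_*}H_i(\cH^s_{g+1,r+1};F_{g+1,r+1}).
\]
The composites of consecutive maps are $\sigma_*$ and $\rho_*$, which are isomorphisms by Theorem~\ref{thm:A}. The middle map is therefore both surjective and injective, and it follows that the other two maps are isomorphisms as well.
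\end{proof}

\end{document}
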